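# Edge-local equivalence by cancelling a common factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Nest and De Moor proved that two graphs are related by edge-local complementations exactly when their adjacency matrices are related by a certain linear fractional transformation over $\mathbb F_2$. We give a one-page proof from the definitions. After adding the identity matrix, the transformation becomes $M\mapsto M(I+AM)^{-1}$, and an edge-local complementation cancels a common factor from the numerator and denominator. The proof uses no block matrices, determinants, symplectic forms or case analysis of neighbourhoods.

## 1. The theorem

Graphs are simple and have vertex set $V=\{1,\dots,n\}$. All matrices and vectors are over $\mathbb F_2$. We write $N(i)$ for the neighbourhood of $i$ and put $N[i]=N(i)\cup\{i\}$.

The *local complement* $G*i$ is obtained from $G$ by complementing the subgraph induced on $N(i)$. For an edge $e=\{i,j\}$, the *edge-local complement*, or *pivot*, is
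$$G*e=((G*i)*j)*i .$$
Lemma 3 will confirm that the order of $i$ and $j$ does not matter.

A *pivot sequence* for $G$ is a list $e_1,\dots,e_m$, possibly empty, in which each $e_t$ is an edge of $G*e_1*\dots*e_{t-1}$. Its *support* is the symmetric difference $e_1\triangle\cdots\triangle e_m$. Two graphs are *edge-locally equivalent* if a pivot sequence takes the first to the second.

For an adjacency matrix $\Gamma$ and a diagonal matrix $A$, put
$$H^A(\Gamma)=\big((A+I)\Gamma+A\big)\,(A\Gamma+A+I)^{-1}.$$
As in [10], $\Gamma\in\Delta(H^A)$ means that the inverse exists and $H^A(\Gamma)$ has zero diagonal.

**Theorem 1** (Van den Nest and De Moor [10, Theorem 2]). *Graphs $G$ and $G'$ with adjacency matrices $\Gamma$ and $\Gamma'$ are edge-locally equivalent if and only if there is a diagonal matrix $A$ with $\Gamma\in\Delta(H^A)$ and $H^A(\Gamma)=\Gamma'$.*

We prove a more precise form, which is also known. For $S\subseteq V$, let $A_S$ be the diagonal matrix with ones exactly in the positions of $S$.

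**Theorem 2.** *Let $G$ have adjacency matrix $\Gamma$, let $S\subseteq V$, and put $A=A_S$.*

*(a) If a pivot sequence with support $S$ takes $G$ to $G'$, then $A\Gamma+A+I$ is invertible and $H^A(\Gamma)$ is the adjacency matrix of $G'$.*

*(b) If $A\Gamma+A+I$ is invertible, then $G$ has a pivot sequence whose edges partition $S$.*

Part (a) gives the forward implication of Theorem 1. For the converse, every diagonal matrix is some $A_S$. Part (b) supplies a pivot sequence with support $S$, and by (a) it ends at the graph with adjacency matrix $H^A(\Gamma)=\Gamma'$.

## 2. Previous proofs and what is new

The proof in [10] first develops general linear fractional transformations, using symplectic duality, a domain criterion, a composition law and a block formula. It then introduces auxiliary nonlinear maps on matrices and runs two inductions.

The simplest earlier proof I know uses Tucker's *principal pivot transform* [9]. Write $\Gamma$ in blocks, with the principal submatrix $\Gamma[S]=B$ first. If $B$ is invertible, the transform is
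$$\Gamma=\begin{pmatrix}B&C\\ C^T&D\end{pmatrix}\ \longmapsto\ \Gamma*S=\begin{pmatrix}B^{-1}&B^{-1}C\\ C^TB^{-1}&D+C^TB^{-1}C\end{pmatrix}.$$
The proof can be assembled from Geelen [5], Brijder, Harju and Hoogeboom [2], and Brijder and Hoogeboom [4, §3]. It has five steps.

1. Evaluate $G*i*j*i$. The result is due to Bouchet [1]; see also Oum [7]. It is usually proved by cases on adjacency to $i$ and $j$. Another proof uses a group action on set systems [4, Proposition 23].
2. Check that the result agrees with the block formula for $\Gamma*\{i,j\}$.
3. Identify $H^{A_S}(\Gamma)$ with $\Gamma*S$ by a block inversion [8, Lemma 3.4], and identify their domains.
4. Prove $(\Gamma*S)*T=\Gamma*(S\triangle T)$ and determine when the two sides are defined. This uses the coordinate-exchange characterization of the transform [8, Theorem 3.1], or Tucker's formula for its principal minors.
5. Observe that a nonempty invertible $\Gamma[S]$ contains an edge. Pivot on that edge and induct.

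Mhalla and Perdrix [6] run the same induction using signed graph states and Pauli operators.

**What is new.** We replace steps 1–4 by two short calculations.

- The three sets complemented during a pivot on $\{i,j\}$ form a parallelogram with $\{i\}$. One polarization identity therefore evaluates the pivot at all pairs of vertices, including those that meet $i$ or $j$ (Lemma 3). This replaces step 1.
- In terms of $M=\Gamma+I$, the pivot on $e$ cancels the factor $I+A_eM$ from a fraction (Lemma 4). The same line shows that this factor is invertible, which settles all questions of domain. This replaces steps 2, 3 and 4 together.

To my knowledge these two arguments are new. Step 5 is the standard one. Once steps 1–4 are granted, the earlier proof is only a paragraph, so the simplification lies in removing its prerequisites.

Some ingredients have appeared before. The formula in Lemma 3 is Oum's, in the closed-neighbourhood form of [2, Lemma 2]. The matrix $\Gamma+I$ occurs in the applications in [10, §5], after the main theorem has been proved. Brijder and Hoogeboom [3, §4] observed that pivots act on $\Gamma+I$ by row operations. None of these results is assumed below.

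## 3. The proof

Identify subsets of $V$ with their indicator column vectors, and let $u_k$ be the vector of $\{k\}$. For a graph $G$ with adjacency matrix $\Gamma$, put $M_G=\Gamma+I$. This matrix is symmetric, and its $k$th column is $N[k]$.

**Lemma 3.** *Let $e=\{i,j\}$ be an edge of $G$, and put $p=N[i]$ and $q=N[j]$. Then*
$$M_{G*e}=M_G+pq^T+qp^T. \tag{1}$$

*Proof.* Complementing the subgraph induced on a set $x$ adds $xx^T$ to the matrix, off the diagonal. It adds $x+u_k$ to $N(k)$ for each $k\in x$ and changes no other neighbourhood. The edge $e$ survives local complementation at either end. Hence the sets complemented in turn at $i$, $j$, $i$ are
$$
\begin{aligned}
x&=u_i+p,\\
y&=(u_j+q)+(x+u_j)=u_i+p+q,\\
z&=x+(y+u_i)=u_i+q .
\end{aligned}
$$
Expanding gives
$$xx^T+yy^T+zz^T=u_iu_i^T+pq^T+qp^T,$$
since every other term occurs twice. As $u_iu_i^T$ is diagonal, (1) holds off the diagonal. On the diagonal both sides of (1) equal $1$. ∎

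Let $M=M_G$. The denominator of $H^A(\Gamma)$ is $I+AM$, and its numerator and denominator add up to $M$. So we define
$$F(G,S):=M_G\,(I+A_SM_G)^{-1}=H^{A_S}(\Gamma)+I \tag{2}$$
whenever the inverse exists. In particular $F(G,\emptyset)=M_G$.

**Lemma 4.** *Let $e$ be an edge of $G$ and let $S\subseteq V$. Then*
$$F(G,S)=F(G*e,\;S\triangle e),$$
*and either side is defined if the other is.*

*Proof.* Keep the notation of Lemma 3, and put $M=M_G$ and $K=M_{G*e}$. Both $p$ and $q$ contain $i$ and $j$, so (1) gives $Ku_i=q$ and $Ku_j=p$. Since $A_e=u_iu_i^T+u_ju_j^T$, it follows that
$$KA_eM=qp^T+pq^T=K+M .$$
Put $R=I+A_eM$. The last equation says $KR=M$. Consequently
$$(I+A_{S\triangle e}K)\,R=R+(A_S+A_e)M=I+A_SM .$$
This holds for every $S$, and the choice $S=\emptyset$ shows that $R$ is invertible. Thus the numerator and denominator of $F(G,S)$ are those of $F(G*e,S\triangle e)$, multiplied on the right by the same invertible matrix $R$. ∎

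*Proof of Theorem 2.* (a) Applying Lemma 4 along the sequence shows that $F(G,S)$ is defined and equals $F(G',\emptyset)=M_{G'}$. By (2), this is the claim.

(b) The hypothesis says that $F(G,S)$ is defined. We induct on $|S|$. If $S=\emptyset$, take the empty sequence. Otherwise choose $i\in S$. The $i$th column of $I+A_SM_G$ is
$$u_i+(N[i]\cap S)=N(i)\cap S .$$
An invertible matrix has no zero column, so $G$ has an edge $e=\{i,j\}\subseteq S$. By Lemma 4, $F(G*e,S\setminus e)$ is defined. By induction, $G*e$ has a pivot sequence whose edges partition $S\setminus e$. Put $e$ in front of it. ∎

This completes the proof of Theorems 1 and 2.

## 4. Three consequences

This section is not needed for the proof. The first two consequences are known, and we recover them without the machinery originally used. The third explains Lemma 4. Write $M=M_G$, $M'=M_{G'}$ and $A=A_S$.

**The linear test of [10, §5.1].** *The graphs $G$ and $G'$ are edge-locally equivalent if and only if $M'AM=M+M'$ for some diagonal $A$.*

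The equation says $M'(I+AM)=M$. By Theorem 1 and (2), it suffices to show that this forces $I+AM$ to be invertible. If $(I+AM)v=0$, then $Mv=M'(I+AM)v=0$, and so $v=AMv=0$.

The test is a system of $n^2$ linear equations in $n$ unknowns, which gives the $O(n^4)$ recognition algorithm of [10].

**The support theorems of [2].** *The outcome of a pivot sequence for $G$ depends only on its support. A set $S$ is the support of a pivot sequence if and only if $\Gamma[S]$ is invertible*, where the empty matrix counts as invertible.

The first statement follows from Theorem 2(a). For the second, a vector in the kernel of $I+AM$ satisfies $v=AMv$, so it is supported on $S$. For any $v$ supported on $S$ we have $(I+AM)v=A\Gamma v$. Hence $I+AM$ is invertible exactly when $\Gamma[S]$ is, and Theorem 2 applies.

**The invertible case.** *Suppose $M$ is invertible. Then $G'$ is edge-locally equivalent to $G$ if and only if $M'$ is invertible and $(M')^{-1}$ agrees with $M^{-1}$ off the diagonal.*

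Indeed, $M'(I+AM)=M$ is then equivalent to $M'(M^{-1}+A)=I$, so this is the linear test again.

In this case a pivot on $\{i,j\}$ simply flips the $i$th and $j$th diagonal entries of $M^{-1}$. Lemma 4 is the form of that statement that remains valid when $M$ is singular.
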